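\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Perf}{\mathbf{Perf}}
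\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\title{Nilpotent thickenings already kill TC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We force topological cyclic homology, as a localizing invariant, to ignore a single truncated polynomial algebra $k[t]/t^n$, for example the dual numbers. We show that this destroys its profinite completion, which strengthens Elmanto's theorem on $\bA^1$-localization. The main ingredient is that every localizing invariant which ignores $k[t]/t^n$ is $\bA^1$-invariant up to a rational error. The error is zero if the invariant is finitary or if $n$ is not a prime power. Over a perfect field of positive characteristic, we show that every affine scheme of finite type other than the point kills $TC$ in the same way.
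\end{abstract}

\maketitle

\section{Introduction and vista}

Elmanto proved in \cite{Elm} that the $\bA^1$-localization of topological cyclic homology has trivial profinite completion, both on rings and on $\bZ$-linear stable $\infty$-categories. In this note we ask how much of the affine line is needed for this collapse. On categories, the first-order neighborhood of the origin is enough.

Fix a commutative ring $k$. For a $k$-algebra $A$, call a localizing invariant $E$ of $k$-linear categories \emph{$A$-invariant} if $E(\sC)\to E(\sC\otimes_k A)$ is an equivalence for every $\sC$. Let $L_A$ be the localization onto $A$-invariant localizing invariants. Thus $L_{k[t]}=L_{\bA^1}$, and we put $L_n=L_{k[t]/t^n}$. The homotopy $t\mapsto st$ shows that $\bA^1$-invariance implies $k[t]/t^n$-invariance. Hence $L_{\bA^1}\simeq L_{\bA^1}L_n$, and vanishing statements for $L_n$ imply those for $L_{\bA^1}$. Our main result is:

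\begin{thm}\label{thm:main}
Let $n\geq 2$, and let $T$ be one of $TC$, $TC^-$, $TP$.
\begin{enumerate}
\item The profinite completion of $L_nT$ is zero.
\item If $n$ is not a prime power, then $L_nT(\sC)\simeq L_{\bA^1}T(\sC)\simeq HP(\sC_{\bQ}/\bQ)$.
\item If $n$ is a power of the prime $\ell$ and $k=\bZ$, then $L_nT(\bF_\ell)\neq0$. So the hypothesis of \textup{(2)} cannot be weakened.
\end{enumerate}
\end{thm}

Behind it is a statement about all localizing invariants. Write $NE(\sC)$ for the cofiber of $E(\sC)\to E(\sC\otimes_k k[t])$.

\begin{thm}\label{thm:nil}
Let $n\geq2$ and let $E$ be a $k[t]/t^n$-invariant localizing invariant. Then $NE$ takes rational values. If $E$ is finitary, or if $n$ is not a prime power, then $E$ is $\bA^1$-invariant.
\end{thm}

So $\bA^1$-invariance is \emph{equivalent} to $k[t]/t^6$-invariance. For finitary invariants it is equivalent to invariance under the dual numbers. Over a perfect field we can also decide which affine schemes may replace $\bA^1$ in Elmanto's theorem.

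\begin{thm}\label{thm:charp}
Let $k$ be a perfect field of characteristic $p>0$, let $A$ be a finitely generated commutative $k$-algebra, and let $T$ be one of $TC$, $TC^-$, $TP$. The profinite completion of $L_AT$ is zero if and only if $A\neq k$.
\end{thm}

\subsection{Summary}
The subject begins with the computation of $L_{\bA^1}$ for Hochschild homology, and for the cyclic theories in characteristic zero, by Geller and Weibel \cite{GW}. Since \cite{Elm}, Efimov has shown that $\bA^1$-localization of localizing motives is smashing, and that the unit of its kernel corepresents $TC$ on connective rings \cite{Ef25}. Mukherjee and Nikolaus discuss the vanishing of $L_{\bA^1}THH$ over the sphere \cite{MN}, and Konovalov extends the Geller--Weibel theorem to Efimov's and to Du Bois variants of cyclic homology \cite{Kon}. These results concern localization at $\bA^1$ itself. The formula for $L_{\bA^1}T$ in Theorem~\ref{thm:main}(2) follows quickly from \cite{Elm} and \cite{GW}, and we claim no novelty for it; compare \cite{Bou} in the setting of schemes. Our contribution is the passage from $\bA^1$ to other test algebras.

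Section~\ref{sec:trunc} proves Theorem~\ref{thm:nil}. We test $E$ on matrix factorizations of $x^n$. Over $k[t]/t^n$ the polynomial $x^n$ is divisible by $x-ft$ for every $f$, and this family of factorizations forces Frobenius to act injectively on Nil-terms. But Frobenius is locally nilpotent there. This last fact has been used since Farrell \cite{Far} and Weibel \cite{Wei}, and by Sosnilo for localizing invariants \cite{Sos}. The family of factorizations was suggested by Orlov's description of graded singularity categories \cite{Orl}, although we do not use his theorem.

Section~\ref{sec:charp} proves Theorem~\ref{thm:charp} by a separate argument. Section~\ref{sec:Z} proves Theorem~\ref{thm:main}, with Elmanto's theorem as an input. The special role of prime powers was first seen by Horiuchi in his computation of $TP(\bF_p[t]/t^n)$ \cite{Hor}.

\subsection{Vista}
It is essential that invariance be imposed on all categories. On schemes, $L_{\mathrm{cdh}}TC$ is nil-invariant and has nonzero profinite completion. Likewise the fiber of $K\to TC$ is truncating in the sense of \cite{LT} without being $\bA^1$-invariant. There is no conflict, because our test category comes from a nonconnective ring.

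One would like Theorem~\ref{thm:charp} over the integers: if $A$ is flat and of finite type over $\bZ$ and $A/p\neq\bF_p$, is $L_ATC/p=0$? We do not prove this in general. We obtain it for monomial algebras (Corollary~\ref{cor:monomial}). We also do not know whether Theorem~\ref{thm:nil} extends to all nonreduced finite local algebras over a field.

\subsection{Convention}
We write $\Cat_k$ for the small idempotent complete $k$-linear stable $\infty$-categories, and identify a dg algebra with its category of perfect modules. Unadorned tensor products are over $k$, and degrees are homological. Localizing invariants are not assumed finitary, that is, they need not preserve filtered colimits. We let them take values in the spectra of a larger universe, so that $L_A$ exists. The $A$-invariant ones are closed under limits and colimits, so $L_A$ preserves colimits. As usual, $L_{\bA^1}E(\sC)=|E(\sC\otimes k[\Delta^\bullet])|$. We put $E_*=\pi_*E$, and $(-)^\wedge$ is profinite completion. On all categories, $TC$ is given by the formula of \cite{NS}:
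\begin{equation}\label{eq:NS}
TC\longrightarrow TC^-\xrightarrow{\ \varphi-\mathrm{can}\ }\prod_p\,(THH^{tC_p})^{hS^1}.
\end{equation}

\section{Truncated polynomial algebras}\label{sec:trunc}

In this section $n\geq2$, $A=k[t]/t^n$, and $E$ is an $A$-invariant localizing invariant. The invariants $E/p$ and $E(\sC\otimes-)$ are then $A$-invariant too, so whatever we prove about $E$ applies to them.

\subsection{Nil-terms}
\subsubsection{}
Let $\sN\subset\Perf(k[f])$ consist of the complexes which become acyclic on inverting $f$. It is the thick subcategory generated by $k=k[f]/f$. The forgetful functor $U:\sN\to\Perf(k)$ has a section $\sigma$, given by letting $f$ act as zero. Put
\[
\Nil_*(E)=\ker\bigl(U:E_*(\sN)\to E_*(k)\bigr).
\]
The exact sequence $\sN\to\Perf(\bP^1)\to\Perf(\bA^1)$ and the projective bundle formula give the usual isomorphism $\Nil_i(E)\cong\pi_{i+1}NE(k)$; see \cite{Sos}.

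\subsubsection{}\label{sss:FV}
For $a\geq2$, let $F_a,V_a:\sN\to\sN$ be restriction and extension of scalars along $f\mapsto f^a$. We have
\[
F_{ab}\simeq F_aF_b,\qquad F_aV_a\simeq\id^{\oplus a},\qquad UF_a\simeq U,\qquad F_a\sigma\simeq\sigma .
\]
In particular $F_a$ and $V_a$ preserve $\Nil_*(E)$. The endomorphism complex of the generator $k$ is $k\oplus k[-1]$. The second summand corresponds to the extension $k[f]/f^2$, which $F_a$ splits. Thus $F_a$ kills that summand.

\subsection{Weights}
Let $S$ be a dg algebra with an additional $\bZ$-grading, called weight. We write $\Perf^{\gr}(S)$ for its perfect graded modules and $\tau$ for the functor raising all weights by one. The next lemma is a fragment of the twisted Bass--Heller--Swan decomposition; compare \cite{KK}.

\begin{lem}\label{lem:shift}
Let $S'\to S''$ be a map of weight-graded dg algebras which has a section. Suppose that $E(S')\to E(S'')$ is an equivalence. Then $1-\tau$ is injective on the kernel of
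$E_*(\Perf^{\gr}(S'))\to E_*(\Perf^{\gr}(S''))$.
\end{lem}

\begin{proof}
Let $v$ be a central variable of degree $0$ and weight $1$. There is an exact sequence, natural in $S$,
\[
\sT(S)\xrightarrow{\ \iota\ }\Perf^{\gr}(S[v])\longrightarrow\Perf^{\gr}(S[v^{\pm1}])\simeq\Perf(S),
\]
where $\sT(S)$ is generated by the weight shifts of $S[v]/v$. Let $i:\Perf^{\gr}(S)\to\sT(S)$ let $v$ act as zero, and let $j:\Perf^{\gr}(S)\to\Perf^{\gr}(S[v])$ be extension of scalars. Forgetting $v$ is a retraction of $i$. Multiplication by $v$ gives a cofiber sequence $j\tau\to j\to\iota i$, so $\iota i=j(1-\tau)$ on $E_*$.

Now pass to the kernels of the maps induced by $S'\to S''$. These maps are compatibly split, so the kernels form a long exact sequence. The kernel for $\Perf(S)$ is zero. Hence $\iota$ is injective on kernels, and so are $\iota i$ and $1-\tau$.
\end{proof}

\subsection{Matrix factorizations}
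\subsubsection{}
Give $t$ and $x$ degree $0$ and weight $1$, give $f$ degree and weight $0$, and give $u$ degree $-2$ and weight $-n$. Let $B$ be one of $k$, $A$, $A[f]$. A \emph{factorization over $B$} is a free bigraded $B[x,u^{\pm1}]$-module, of at most countable rank, with an endomorphism $\partial$ of degree $-1$ and weight $0$ such that $\partial^2=ux^n$. Linear maps between two factorizations form a weight-graded complex. Taking the weight $0$ part makes factorizations into a pretriangulated dg category, which we idempotent complete. Multiplication by $u$ gives $\tau^n[2]\simeq\id$.

Suppose that $a_i$ and $b_i$ have weights $1$ and $n-1$, and that $\sum a_ib_i=x^n$. We write $\{a_1,\dots,a_m;\,b_1,\dots,b_m\}$ for the exterior algebra on generators $e_i$ of degree and weight $1$, equipped with
\[
\partial=\sum_i a_i\frac{\partial}{\partial e_i}+u\sum_i b_ie_i .
\]

\subsubsection{}
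Let $K=\{x;x^{n-1}\}$, and let $R$ be its weight-graded dg algebra of endomorphisms over $k$. For $B=k$ or $A$, let $\sY_B$ be the thick subcategory of factorizations over $B$ generated by the $\tau^iK$. The endomorphism algebra of $K$ over $A$ is $R\otimes A$. Therefore the functor $\sY_A\to\sY_k$ which sets $t=0$ is identified with $\Perf^{\gr}(R\otimes A)\to\Perf^{\gr}(R)$. Since $E(R\otimes A)\simeq E(R)$, Lemma~\ref{lem:shift} gives:
\begin{equation}\label{eq:inj}
1-\tau\ \text{ is injective on }\ \widetilde E_*(\sY):=\ker\bigl(E_*(\sY_A)\to E_*(\sY_k)\bigr).
\end{equation}

The following construction is the heart of the paper.

\begin{prop}\label{prop:abc}
There are $k$-linear exact functors $\alpha,\gamma:\sN\to\sY_A$ and $\beta:\sY_A\to\sN$ such that:
\begin{enumerate}
\item the composite of $\alpha$ with $\sY_A\to\sY_k$ factors through $U$;
\item $\beta\alpha\simeq\id$;
\item there is a cofiber sequence $\tau\alpha\to\alpha\to\gamma F_n$.
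\end{enumerate}
\end{prop}

\begin{proof}
Put $q=\sum_{i=0}^{n-1}x^{n-1-i}f^it^i$. Since $t^n=0$, we have two factorizations over $A[f]$:
\[
\sK=\{x-ft;\ q\},\qquad \sG=\{x,\,t;\ x^{n-1},\,-ft^{n-1}\}.
\]
For a bounded complex $X$ of finite free $k[f]$-modules, put $\alpha X=X\otimes_{k[f]}\sK$ and $\gamma X=X\otimes_{k[f]}\sG$, viewed as factorizations over $A$. These dg functors define exact functors on $\Perf(k[f])$. They send the generator $\cone(f)$ of $\sN$ to objects homotopy equivalent to $\sK/f=K$ and $\sG/f=\cone(t:\tau K\to K)$. So they carry $\sN$ into $\sY_A$. Setting $t=0$ turns $\alpha X$ into $X\otimes_kK$, which proves (1).

Let $f'$ be a new variable of degree and weight $0$. For a factorization $M$ over $A$, form $M\otimes_{A[x]}A[f']$ using $x\mapsto f't$. Here $\partial^2=u(f't)^n=0$. Define $\beta M$ to be the weight $1$ part of this complex of $k[f']$-modules.

For $M=K$, the whole complex has $k[f']$-basis $u^jt^i$, $u^jt^ie_1$ with $j\in\bZ$ and $0\leq i<n$. Each weight contains exactly one basis element of each kind. The differential between them is $(f')^{n-1}$ in weights divisible by $n$, and $f'$ in the other weights. Thus every $\beta(\tau^iK)$ lies in $\sN$, and so does $\beta(\sY_A)$.

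For $M=\sK$, the weight $1$ part has $k[f,f']$-basis $e_1,t$, with $\partial e_1=(f'-f)t$ and $\partial t=0$. This is the standard resolution of the diagonal $k[f]$-bimodule, which proves (2).

For (3), the cone of $t:\tau\sK\to\sK$ is $\{x-ft,\,t;\ q,\,0\}$. Replacing $e_1$ by $e_1+fe_2$ turns it into $\{x,\,t;\ q,\,-fq\}$. Put $\rho=\sum_{i=1}^{n-1}x^{n-1-i}f^it^{i-1}$. Multiplication by $1+u\rho e_1e_2$ is an isomorphism
\[
\{x,\,t;\ q-t\rho,\ x\rho-fq\}\xrightarrow{\ \sim\ }\{x,\,t;\ q,\,-fq\},
\]
as one sees from the Leibniz rule for contraction. Now
\[
q-t\rho=x^{n-1},\qquad x\rho-fq=-f^nt^{n-1}.
\]
So the cone is isomorphic, over $A[f]$, to the base change of $\sG$ along $f\mapsto f^n$. Tensoring this base change with $X$ gives $\gamma F_nX$.
\end{proof}

\begin{cor}\label{cor:frob}
The group $\Nil_*(E)$ embeds in $\widetilde E_*(\sY)$. If $a\geq 2$ divides $n$, then on $\Nil_*(E)$ the map $F_a$ is injective and $V_aF_a=a$.
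\end{cor}

\begin{proof}
By (1) and (2), $\alpha$ is such an embedding. Suppose that $\xi\in\Nil_*(E)$ and $F_n\xi=0$. Then $(1-\tau)\alpha\xi=\gamma F_n\xi=0$ by (3), so $\xi=0$ by \eqref{eq:inj}. Thus $F_n$ is injective, and so is its factor $F_a$. Finally $F_a(V_aF_a-a)=0$.
\end{proof}

\subsection{Telescopes}
For finitary $E$, Corollary~\ref{cor:frob} is all we will need. In general we use a standard substitute for commuting $E$ with a sequential colimit.

\begin{lem}\label{lem:tel}
Let $\sN_0\to\sN_1\to\cdots$ be a sequence in $\Cat_k$ with colimit $\sN_\infty$. Put $\sD=\bigoplus_j\sN_j$, and let $\Phi:\sD\to\sD$ be given by the transition functors. If $\xi\in E_*(\sN_0)$ maps to zero in $E_*(\sN_\infty)$, then its image in $E_*(\sD)$ lies in the image of $1-\Phi$.
\end{lem}

\begin{proof}
Let $\sL$ be the category of sequences $X_j\in\sN_j$ with maps $\Phi X_j\to X_{j+1}$ which are invertible for large $j$. Let $\sL'\subset\sL$ consist of the sequences which are eventually zero. On the subcategory where the maps are invertible for $j\geq m$, evaluation at $m$ has a fully faithful left adjoint, so it is a Verdier quotient. Taking the colimit over $m$ gives an exact sequence $\sL'\to\sL\to\sN_\infty$.

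Define $c:\sL\to\sD$ by $c(X)_j=\cone(\Phi X_{j-1}\to X_j)$, where $X_{-1}=0$. Define $c':\sL'\to\sD$ by $c'(X)_j=X_j$. On $E_*(\sL')$ we have $c=(1-\Phi)c'$. The functor $X\mapsto(X,\Phi X,\Phi^2X,\dots)$ sends $\xi$ to a class $\xi'\in E_*(\sL)$ with $c\xi'=\xi$. By hypothesis $\xi'$ dies in $E_*(\sN_\infty)$, so it comes from some $\xi''\in E_*(\sL')$. Then $\xi=(1-\Phi)c'\xi''$.
\end{proof}

\begin{prop}\label{prop:bezout}
Let $a,b\geq2$ be divisors of $n$, possibly equal. Suppose there are integers $r,s$ such that $ra+sb$ acts as the identity on $E_*(\sC)$ for every $\sC$. Then $\Nil_*(E)=0$.
\end{prop}

\begin{proof}
Let $\sP_j$ be the direct sum of copies of $\Perf(k)$ indexed by the words of length $j$ in the letters $0,1$. Put $\sP=\bigoplus_j\sP_j$, $\sN_j=\sP_j\otimes\sN$ and $\sD=\sP\otimes\sN$. Let $z_i:\sP\to\sP$ append the letter $i$. Let $z_i^*$ delete a final letter $i$, and send words not ending in $i$ to zero. Define endofunctors of $\sD$ by
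\[
\Phi=(z_0\otimes F_a)\oplus(z_1\otimes F_b),\qquad
\Psi=(z_0^*\otimes V_a)^{\oplus r}\oplus(z_1^*\otimes V_b)^{\oplus s},
\]
where a negative multiple of a functor means a sum of copies of its suspension. We make three observations.

First, $\Psi\Phi=rV_aF_a+sV_bF_b=1$ on $\Nil_*(E(\sP\otimes-))\subset E_*(\sD)$. This is Corollary~\ref{cor:frob} for $E(\sP\otimes-)$.

Second, $1-\Psi$ is injective on $E_*(\sD)$. Indeed $\Psi$ shortens words, so $\Theta=\bigoplus_{j\geq0}\Psi^j$ is a well-defined endofunctor of $\sD$, and $\Theta\simeq\id\oplus\Theta\Psi$.

Third, $U$ induces an equivalence $\colim_\Phi\sN_j\to\colim\sP_j$. It takes the copies of $k$, which generate the source, to generators. It is fully faithful on them because $F_a$ and $F_b$ kill the summand $k[-1]$ of \S\ref{sss:FV}.

Now let $\xi\in\Nil_*(E)\subset E_*(\sN_0)$. By the third observation and Lemma~\ref{lem:tel}, $\xi=(1-\Phi)\eta$ for some $\eta\in E_*(\sD)$. The idempotent $\sigma U$ commutes with $\Phi$ and kills $\xi$. Replacing $\eta$ by $\eta-\sigma U\eta$, we may assume $U\eta=0$. Since $\Psi$ vanishes on $\sN_0$, we get $0=\Psi\xi=\Psi\eta-\eta$. Hence $\eta=0$ and $\xi=0$.
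\end{proof}

\subsubsection{} We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Replacing $E$ by $E(\sC\otimes-)$, it suffices to study $\Nil_*(E)$.

Suppose $E$ is finitary. By \S\ref{sss:FV}, $U$ identifies the colimit of $\sN$ along $F_n$ with $\Perf(k)$. So the colimit of $\Nil_*(E)$ along $F_n$ is zero. Since $F_n$ is injective, $\Nil_*(E)=0$.

If $n$ is not a prime power, apply Proposition~\ref{prop:bezout} with $a,b$ distinct prime factors of $n$.

It remains to prove $\Nil_*(E/p)=0$ for every prime $p$, when $n$ is a power of a prime $\ell$. The homotopy groups of $E/p$ are killed by $p^2$. If $p\neq\ell$, apply Proposition~\ref{prop:bezout} to $E/p$ with $a=b=\ell$, $s=0$ and $r\ell\equiv1\bmod p^2$. If $p=\ell$, recall that $\tau^n=1$ on $(E/p)_*(\sY_A)$. As $n$ is a power of $p$, the operator $(1-\tau)^n$ is divisible by $p$, so $1-\tau$ is nilpotent. By \eqref{eq:inj} the group $\widetilde{(E/p)}_*(\sY)$ vanishes, and it contains $\Nil_*(E/p)$.
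\end{proof}

\begin{rem}
In the finitary case we used the hypothesis only once, for the ring $R$. For example, if $K(\sC\otimes R)\to K(\sC\otimes R\otimes k[t]/t^n)$ is an equivalence for one $\sC$ and one $n\geq2$, then $NK(\sC)=0$.
\end{rem}

\section{Characteristic $p$}\label{sec:charp}

\subsection{Intervals}
The argument of \cite{GW} uses only that the function $t$ takes the values $0$ and $1$. We relax this as follows. An \emph{interval} for a $k$-algebra $A$ consists of a category $\sB\in\Cat_k$, two $k$-linear exact functors $g_0,g_1:\sB\otimes A\to\Perf(k)$ whose restrictions to $\sB$ are equivalent, and a class $\theta\in THH_0(\sB\otimes A)$ such that
\[
g_1\theta-g_0\theta=1\in THH_0(k)=k .
\]

\begin{lem}\label{lem:interval}
Suppose that $A$ has an interval. If a localizing invariant $G$ is a module over the lax symmetric monoidal functor $THH$, then $L_AG=0$.
\end{lem}

\begin{proof}
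The composite
\[
G(-)\xrightarrow{\ \theta\ }G(-\otimes\sB\otimes A)\xrightarrow{\ g_1-g_0\ }G(-)
\]
is the identity. The map $g_1-g_0$ is null for $L_AG$, because it is null after precomposition with the equivalence $L_AG(-\otimes\sB)\to L_AG(-\otimes\sB\otimes A)$. By naturality the unit $G\to L_AG$ is null, so $L_AG=0$.
\end{proof}

A tangent vector is enough to produce an interval, by Koszul duality. Efimov used the same phenomenon, a nonzero pairing with a nilpotent element, in \cite{Ef20}.

\begin{lem}\label{lem:tangent}
If $A$ surjects onto $k\times k$ or onto $k[\epsilon]=k[t]/t^2$, then $A$ has an interval.
\end{lem}

\begin{proof}
In the first case take $\sB=\Perf(k)$, the two evaluation functors, and a lift $\theta\in A$ of $(0,1)$.

In the second case let $\sB=\Perf(k[y])$, where $k[y]$ is the free associative algebra on a class of degree $-1$. Let $M$ be the complex with basis $v_i,w_i$ in degree $-i$ for $i\geq0$, and with $\partial v_i=w_{i+1}$, $\partial w_i=0$. It is homotopy equivalent to $k\cdot w_0$. The formulas
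\[
\epsilon v_i=w_i,\qquad \epsilon w_i=0,\qquad yv_i=(-1)^iv_{i+1},\qquad yw_i=(-1)^iw_{i+1}
\]
make $M$ a dg module over $k[y]\otimes k[\epsilon]$. Let $g_1$ be given by tensoring with $M$, where $A$ acts through $A\to k[\epsilon]$. Define $g_0$ in the same way using $A\to k[\epsilon]\to k\to k[\epsilon]$. These functors agree on $\sB$.

Choose $a\in A$ lifting $\epsilon$. Let $\theta=a\cdot dy$, where $d:THH_{-1}(k[y])\to THH_0(k[y])$ is Connes' operator. Since $THH_0(k)=HH_0(k/k)$, we may compute $g_i\theta$ in the Hochschild complex of $\End_k(M)\simeq k$. There $g_0\theta=0$, and $g_1\theta$ is represented up to sign by the cycle $\epsilon\otimes y$.

Define $h\in\End_k(M)$ by $hw_i=(-1)^iv_i$ and $hv_i=0$. Then $\partial h-h\partial=y$. Taking the boundary of $\epsilon\otimes h$ shows that $\epsilon\otimes y$ is homologous to $\pm(\epsilon h-h\epsilon)$. The chain map $\epsilon h-h\epsilon$ fixes $w_0$. Hence $g_1\theta=\pm1$, and we change the sign of $\theta$ if necessary.
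\end{proof}

\subsection{Topological cyclic homology}
\subsubsection{}\label{sss:Zlinear}
We recall two facts from \cite[\S IV.4]{NS}. There is an $S^1$-equivariant map of $\mathbf{E}_\infty$-rings $\bZ\to THH(\bF_p)$, where $\bZ$ has the trivial action. Also, for every $\bZ$-module $X$ with $S^1$-action, \cite[Lemma IV.4.12]{NS} gives
\[
X^{tS^1}/p\simeq X^{tS^1}\otimes_{\bZ^{tS^1}}\bZ^{tC_p}\simeq X^{tC_p}.
\]

\begin{prop}\label{prop:charp}
Let $k$ be a commutative $\bF_p$-algebra and let $A$ be a $k$-algebra with an interval. Then $L_ATC$, $L_ATC^-$ and $L_ATP$ have trivial profinite completion.
\end{prop}

\begin{proof}
Primes other than $p$ act invertibly on all three, so we work modulo $p$. Let $G$ be a localizing invariant which is a module over $TP$. By \S\ref{sss:Zlinear}, $G/p$ is a module over $TP\otimes_{\bZ^{tS^1}}\bZ^{tC_p}\simeq THH^{tC_p}$. Through the cyclotomic Frobenius it becomes a module over $THH$. So $L_AG/p=0$ by Lemma~\ref{lem:interval}. This applies to $G=TP$ and to $G=(THH^{tC_p})^{hS^1}$.

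The same lemma gives $L_ATHH=0$, and therefore $L_A(THH_{hS^1})=0$. The norm sequence now gives $L_ATC^-\simeq L_ATP$. We conclude for $TC$ by \eqref{eq:NS}, in which only the factor at $p$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
If $A=k$, then $L_AT=T$ and $T(k)/p\neq0$. If $A=0$, then $L_A=0$. Otherwise $A\otimes\bar k$ either has two maximal ideals, or is a local Artin ring which is not a field. So for some finite extension $k'/k$, the algebra $A\otimes k'$ surjects onto $k'\times k'$ or $k'[\epsilon]$. By Lemma~\ref{lem:tangent} it has an interval $(\sB,g_0,g_1,\theta)$ over $k'$.

Regard $\sB$ as $k$-linear, and compose the $g_i$ with restriction of scalars $\Perf(k')\to\Perf(k)$. This functor induces the trace $k'\to k$ on $THH_0$. As $k$ is perfect, some $\lambda\in k'$ has trace $1$. Replacing $\theta$ by $\lambda\theta$ gives an interval for $A$, and Proposition~\ref{prop:charp} applies.
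\end{proof}

\section{Vanishing over an arbitrary base}\label{sec:Z}

\subsection{The affine line}
We use the following form of Elmanto's theorem \cite[Theorem 4.1.1]{Elm}:
\begin{equation}\label{eq:elm}
|TC^\wedge(\bZ[\Delta^\bullet])|\simeq0 .
\end{equation}
Here is a quick way to see it. The exact functor $TC^\wedge$ sends connective cyclotomic spectra to $(-1)$-connective spectra \cite[Lemma 2.5]{CMM}. Hence it preserves geometric realizations of connective objects. And $|THH(\bZ[\Delta^\bullet])|$ is a ring in which $0=t=1$.

\begin{prop}\label{prop:A1}
There are natural equivalences
\[
L_{\bA^1}TC(\sC)\simeq L_{\bA^1}TC^-(\sC)\simeq L_{\bA^1}TP(\sC)\simeq HP(\sC_\bQ/\bQ).
\]
\end{prop}

\begin{proof}
We may take $k=\bZ$. If $G$ is a module over $TC^\wedge$, then $L_{\bA^1}G(\sC)$ is a module over the zero ring \eqref{eq:elm}. Thus $L_{\bA^1}$ kills $(THH^\wedge)^{hS^1}$ and all algebras over it.

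One such algebra is the third term of \eqref{eq:NS}. Indeed $THH^{tC_p}\simeq(THH^\wedge)^{tC_p}$, because $THH\to THH^\wedge$ has rational fiber. So $L_{\bA^1}TC\simeq L_{\bA^1}TC^-$. Another is $((THH^\wedge)_\bQ)^{hS^1}$. Taking homotopy fixed points in the arithmetic square of $THH$ therefore gives $L_{\bA^1}TC^-\simeq L_{\bA^1}HC^-((-)_\bQ/\bQ)$.

Since $L_{\bA^1}THH=0$, the norm sequences let us replace $TC^-$ by $TP$ and $HC^-$ by $HP$. Finally $HP((-)_\bQ/\bQ)$ is $\bA^1$-invariant. Indeed, the reduced part of $HH(\bQ[t]/\bQ)$ is $\bigoplus_{w\geq1}\bQ[S^1/C_w]$, which is induced from the trivial group, and so is its tensor product with $HH(\sC_\bQ/\bQ)$.
\end{proof}

\subsection{Thickenings}
The next lemma adapts Horiuchi's observation \cite{Hor} to arbitrary categories.

\begin{lem}\label{lem:sharp}
Let $k=\bZ$ and let $n$ be a power of the prime $\ell$. Then
$E(\sC)=TP(\sC\otimes\bF_\ell)[1/\ell]$ is $\bZ[t]/t^n$-invariant.
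\end{lem}

\begin{proof}
Put $A=\bZ[t]/t^n$ and $Y=THH(\sC\otimes\bF_\ell)$. Since $A$ is a pointed monoid algebra, \S\ref{sss:Zlinear} gives an equivariant equivalence $THH(\sC\otimes\bF_\ell\otimes A)\simeq Y\otimes_\bZ HH(A/\bZ)$. Decompose $HH(A/\bZ)=\bZ\oplus\bigoplus_{w\geq1}X_w$ by weight, and put $d=\lfloor(w-1)/n\rfloor$. By \cite[Theorem B]{HM}, $X_w\simeq\bZ[S^1/C_w][2d]$ if $n\nmid w$. If $n\mid w$, the only homology of $X_w$ is $\bZ/n$ in degree $2d+1$.

In the first case the projection $\bZ[S^1][2d]\to X_w$ has cofiber $\bZ/w[2d+1]$, and the $\ell$-part of $w$ divides $n$. An equivariant complex with a single homology group has trivial action. So, $\ell$-locally, $\bigoplus_wX_w$ receives a map from an induced object, and $n$ is equivariantly null on the cofiber. Both properties persist after tensoring with $Y$. The functor $(-)^{tS^1}[1/\ell]$ kills objects of either kind.
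\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every prime $p$, Theorem~\ref{thm:nil} shows that $L_nT/p$ is $\bA^1$-invariant. Hence
\[
L_nT/p\simeq L_{\bA^1}L_nT/p\simeq L_{\bA^1}T/p\simeq0
\]
by Proposition~\ref{prop:A1}. This is (1). If $n$ is not a prime power, then $L_n=L_{\bA^1}$ by Theorem~\ref{thm:nil}, which gives (2).

For (3), take $E$ as in Lemma~\ref{lem:sharp}. The natural map $T\to E$ factors through $L_nT$. The composite
\[
T(\bF_\ell)\longrightarrow E(\bF_\ell)\longrightarrow TP(\bF_\ell)[1/\ell]
\]
is a ring map, and $\pi_0$ of its target is $\bQ_\ell$. Thus $L_nT(\bF_\ell)\neq0$, whereas $L_{\bA^1}T(\bF_\ell)=0$.
\end{proof}

\begin{rem}
The last step also shows that this $E$ is not $\bA^1$-invariant. So the rational error in Theorem~\ref{thm:nil} occurs for every prime power $n$.
\end{rem}

\begin{cor}\label{cor:monomial}
Let $A=k[x_1,\dots,x_d]/I$, where $I$ is generated by nonconstant monomials and does not contain all the variables. Then $L_ATC$, $L_ATC^-$ and $L_ATP$ have trivial profinite completion.
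\end{cor}

\begin{proof}
Suppose $x_1\notin I$. Setting the other variables to zero exhibits $k[t]$, or $k[t]/t^n$ for some $n\geq2$, as a retract of $A$. Invariance passes to retracts. So in either case $A$-invariance implies $k[t]/t^n$-invariance for some $n\geq2$. Then $L_A\simeq L_AL_n$, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\end{document}
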